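\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cO}{{\mathcal O}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{On a theorem of Szendr\H oi}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Calabi--Yau threefolds in the family of Aspinwall and Morrison are shown to
be pairwise non-isomorphic, using covering spaces and a calculation of fixed
points. This gives a short proof of Szendr\H oi's theorem that the family
violates global Torelli for rational Hodge structures, and it determines the
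open set in that theorem.
\end{abstract}

\maketitle

\section*{Introduction}

This note gives an elementary proof of the following result.

\begin{theorem}\label{main}
Let $\xi$ be a primitive fifth root of unity, let
$B=\C\setminus\{1,\xi,\ldots,\xi^4\}$, and let $Y_t$, $t\in B$, be the smooth
Calabi--Yau threefolds of Aspinwall and Morrison~\cite{am} (see
Section~\ref{construction}).
\begin{itemize}
\item For every $t\in B$, the polarized rational Hodge structures
$H^3(Y_t,\Q)$ and $H^3(Y_{\xi t},\Q)$ are isomorphic (Theorem~\ref{hodge} is
more precise).
\item For $s,t\in B$, the varieties $Y_s$ and $Y_t$ are isomorphic only if
$s=t$. In particular, $Y_t,Y_{\xi t},\ldots,Y_{\xi^4t}$ are pairwise
non-isomorphic for all $t$ in the Zariski open set $U=B\setminus\{0\}$.
\end{itemize}
\end{theorem}

The first assertion, and the last with an unspecified dense open set $U$, make
up the main theorem of Szendr\H oi~\cite[Theorem 0.1]{sz}.

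The threefold $Y_t$ resolves the quotient of a quintic $Q_t$ by a group $G$ of
order $125$. Its exceptional divisors can be recognized intrinsically: they are
its only simply connected prime divisors (Lemma~\ref{divisors}). An isomorphism
$Y_s\to Y_t$ therefore preserves their complements. On universal covers it
becomes a projective transformation which normalizes $G$ and takes $Q_s$ to
$Q_t$ (Proposition~\ref{lift}). Evaluating the equations of the quintics at
fixed points of elements of $G$ then gives $s=t$. The list of these fixed points
(Lemma~\ref{fixed}) also yields the statement on Hodge structures, through the
Lefschetz formula.

The proof in~\cite{sz} specializes a family of isomorphisms to $t=0$. It relies
on the properness of a relative Isom scheme and on the deformation theory of
singular Calabi--Yau threefolds. It also needs the group $\aut(Y_0)$, which is
found using the cubic form, Miyaoka's inequality for $c_2$, the automorphisms of
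Fermat hypersurfaces and a computer search. None of these is needed here. More
recently, Addington and Tighe~\cite{at} proved that for very general $t$ the
five threefolds have different \emph{integral} Hodge structures, and so are not
birational, as conjectured in~\cite{sz}. Their proof uses machine computations
in the lattice $H^3(Q_0,\Z)$ of rank $204$. Their conclusion is stronger than
non-isomorphism and is not reproved here, but it excludes a countable set of
parameters.

Several ideas below come from these papers. Aspinwall and Morrison observed that
the evident isomorphism $Q_t\to Q_{\xi t}$ fails to normalize $G$, and that
$t=1$ behaves differently from the other fifth roots of unity. Passing to the
universal cover of the smooth locus, and so to a normalizer, is the method used
for $t=0$ in~\cite[Section 3]{sz}. The deduction of Theorem~\ref{hodge} from
Lemma~\ref{trivial} follows~\cite[Section 2]{sz}, and the equality of invariant
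subspaces in the proof of that lemma is checked by computer
in~\cite[Section 2.3]{at}. The simplification comes from Lemma~\ref{divisors}
and from the two uses of Lemma~\ref{fixed}.

\vspace{0.1in}

\noindent
{\bf Notation and conventions} \ Varieties are complex, and topological terms
refer to the classical topology. Coordinates on $\P^4$ are indexed by $\Z/5\Z$.
The following textbook facts are used freely.
\begin{itemize}
\item A smooth quintic $Q\subset\P^4$ has Euler number $-200$. By the Lefschetz
theorems~\cite[Section 3.1]{laz}, it is simply connected, $\pic(Q)$ is generated
by $\cO(1)$, and its rational cohomology outside degree three has basis
$1,h,h^2,h^3$, where $h$ is the hyperplane class.
\item If an automorphism of finite order of a compact complex manifold has
finitely many fixed points, their number is its Lefschetz number.
\item If a finite group $L$ acts on a projective variety $X$, pullback
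identifies $H^*(X/L,\Q)$ with $H^*(X,\Q)^L$.
\end{itemize}

\section{The construction}
\label{construction}

For $t\in B$, let $Q_t\subset\P^4$ be the smooth quintic defined by
\[
F_t(z)=\sum_i z_i^5-5t\prod_i z_i.
\]
Let $G\subset PGL(5,\C)$ be the group of the $125$ transformations $g$ given by
\begin{equation}\label{group}
(gz)_i=\xi^{q(i)}z_{i+k},\qquad q(x)=ax^2+bx,\qquad a,b,k\in\Z/5\Z.
\end{equation}
Adding a constant to $q$ does not change the transformation. The diagonal
elements, those with $k=0$, form a normal subgroup $H$ of order $25$; put
$K=G/H$. The generators $g_1,g_2,g_3$ of~\cite{sz} correspond to
\[
(q,k)=(x,0),\quad (x(x+1)/2,\,0),\quad (0,1).
\]
Conjugation by $g_3$ replaces $q(x)$ by $q(x+1)$. Hence $g_1$ is central and
$g_3g_2g_3^{-1}=g_1g_2$, so the commutator subgroup of $G$ is
$\langle g_1\rangle$.

The sums $\sum_{i=0}^4 i^n$ for $n=0,1,2,3$ are $5,10,30,100$. Thus
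\begin{equation}\label{sum}
\prod_i\xi^{p(i)}=1\quad\text{for every polynomial $p$ over $\Z/5\Z$ with }
\deg p\leq3.
\end{equation}
In particular, $G$ preserves each $Q_t$.

\begin{lemma}\label{fixed}
Let $g\neq1$ be as in~\eqref{group}. Its fixed locus in $\P^4$ consists of
\begin{enumerate}
\item[(i)] the five coordinate points, if $k=a=0$;
\item[(ii)] a coordinate point and two disjoint coordinate lines, if $k=0$ and
$a\neq0$;
\item[(iii)] five points, each represented by a vector $z$ with $z_i^5=1$ for
all $i$ and $\prod_i z_i=1$, if $k\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\Z/5\Z$, a polynomial of degree one is injective, while one of degree two
takes one value once and two values twice. This gives (i) and (ii).

If $k\neq0$, the operator $p(x)\mapsto p(x+k)-p(x)$ sends $x,x^2,x^3$ to
polynomials of degrees exactly $0,1,2$. So for each $c\in\Z/5\Z$ there is a
polynomial $p$ of degree at most three with $p(x+k)-p(x)=c-q(x)$. The vector
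$z=(\xi^{p(i)})_i$ satisfies $gz=\xi^cz$. As the five eigenvalues $\xi^c$ are
distinct, these vectors give all the fixed points, and (iii) follows
from~\eqref{sum}.
\end{proof}

The quintic $Q_t$ contains no coordinate point and meets each coordinate line in
five points. A vector $z$ as in (iii) satisfies
\begin{equation}\label{value}
F_t(z)=5(1-t),
\end{equation}
which is nonzero for $t\in B$. Hence \emph{the twenty elements of type
{\rm (ii)} have ten fixed points each on $Q_t$, and the other nontrivial
elements of $G$ have none.} In particular, $K$ acts freely on $\bar Z_t=Q_t/H$.

Consider a point of $Q_t$ whose only nonzero coordinates are $z_i$ and $z_j$.
Its stabilizer is given by the multiples of $(x-i)(x-j)$. One of these takes the
values $1,1,3$ at the other three indices: after an affine substitution,
$\{i,j\}=\{\pm1\}$ and it is $2(x^2-1)$. The three ratios $z_l/z_i$,
$l\neq i,j$, are local coordinates on $Q_t$, so the singularities of $\bar Z_t$
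are of type $\frac15(1,1,3)$.

Recall the toric resolution of this singularity (see~\cite{cr,fulton} for the
method). Crepant resolutions correspond to triangulations of the triangle
$e_1e_2e_3$ using all its points in the lattice $\Z^3+\Z\cdot\frac15(1,1,3)$.
Besides the vertices, these are $u=\frac15(1,1,3)$ and $v=\frac15(2,2,1)$, with
\[
e_3+v=2u,\qquad e_1+e_2+u=3v.
\]
The only triangulation joins $v$ to $e_1,e_2,u$ and $u$ to $e_1,e_2,e_3$. So the
crepant resolution is unique, and its exceptional fibre is the union of a plane
$\P^2$ and a Hirzebruch surface $\F_3$, meeting along a line of the plane.

Let $Z_t\to\bar Z_t$ be the crepant resolution. By uniqueness, the free action
of $K$ lifts to $Z_t$. The Aspinwall--Morrison threefold is $Y_t=Z_t/K$, and
$\pi\colon Z_t\to Y_t$ is \'etale of degree five. The exceptional fibres of the
resolution $Y_t\to Q_t/G$ are again copies of $\P^2\cup\F_3$. Let
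$Q_t^0\subset Q_t$ be the complement of the finitely many points with nontrivial
stabilizer. Then
\[
Z_t^0=Q_t^0/H\subset Z_t,\qquad Y_t^0=Q_t^0/G\subset Y_t
\]
are the complements of the exceptional divisors.

\section{Hodge structures}

\begin{lemma}\label{trivial}
The group $K$ acts trivially on $H^3(Z_t,\Q)$.
\end{lemma}

\begin{proof}
All cohomology in this proof has rational coefficients. An element $g\in G$ has
Lefschetz number $\lambda(g)=4-\tr(g\,|\,H^3(Q_t))$ on $Q_t$. For both $L=G$ and
$L=H$, the count of fixed points above gives
\[
\dim H^3(Q_t)^L=4-\frac1{|L|}\sum_{g\in L}\lambda(g)
=4-\frac{-200+20\cdot10}{|L|}=4.
\]
Hence $H^3(Q_t)^G=H^3(Q_t)^H$; that is, $K$ acts trivially on $H^3(\bar Z_t)$.

It remains to show that the $K$-equivariant map $H^3(\bar Z_t)\to H^3(Z_t)$ is
onto. Let $S\subset\bar Z_t$ be the singular set and $E\subset Z_t$ its
preimage. Neither $\P^2$ nor $\F_3$ has cohomology in degree three, and
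$H^2(\P^2)$ surjects onto $H^2$ of a line. So $H^3(E)=0$ by Mayer--Vietoris.
Therefore $H^3(\bar Z_t,S)\cong H^3(Z_t,E)\to H^3(Z_t)$ is onto, and this map
factors through $H^3(\bar Z_t)$.
\end{proof}

It follows that $\pi^*\colon H^3(Y_t,\Q)\to H^3(Z_t,\Q)$ is an isomorphism of
Hodge structures. It multiplies the cup product form by five. Let
$\Lambda_t\subset H^3(Y_t,\Q)$ be the lattice corresponding to $H^3(Z_t,\Z)$
modulo torsion.

\begin{theorem}\label{hodge}
For every $t\in B$, there is an isomorphism of polarized Hodge structures
$H^3(Y_{\xi t},\Q)\to H^3(Y_t,\Q)$ which carries $\Lambda_{\xi t}$ onto
$\Lambda_t$.
\end{theorem}

\begin{proof}
Multiplying $z_0$ by $\xi^{-1}$ maps $Q_t$ to $Q_{\xi t}$ and commutes with $H$.
By uniqueness of the crepant resolution, it induces an isomorphism
$\gamma\colon Z_t\to Z_{\xi t}$. The map $(\pi^*)^{-1}\gamma^*\pi^*$ has the
required properties, since the two factors of five cancel.
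\end{proof}

The lattices $\Lambda_t$ form a local system on $B$. So the period map, taken
modulo the isometry group of this lattice, has the same value at $t$ and at
$\xi t$. This is the refined statement~\cite[Theorem 2.3]{sz}.

\section{Isomorphisms between the fibres}

\begin{lemma}\label{divisors}
A prime divisor $D\subset Y_t$ is exceptional for $Y_t\to Q_t/G$ if and only if
it is simply connected.
\end{lemma}

\begin{proof}
The surfaces $\P^2$ and $\F_3$ are simply connected. Conversely, suppose that
$D$ is simply connected and meets $Y_t^0$. Then $\pi^{-1}(D)$ is a disjoint
union of five copies of $D$, each meeting $Z_t^0$. The preimages in $Q_t^0$ of
two of these copies are disjoint surfaces. Their closures in $Q_t$ can meet only
in the finite set $Q_t\setminus Q_t^0$. But $\pic(Q_t)$ is generated by
$\cO(1)$, so every surface in $Q_t$ is an ample divisor, and any two have a
curve in common. This is a contradiction.
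\end{proof}

\begin{proposition}\label{lift}
Let $s,t\in B$. Every isomorphism $\phi\colon Y_s\to Y_t$ is induced by a
transformation $A\in PGL(5,\C)$ with $A(Q_s)=Q_t$ and $AGA^{-1}=G$.
\end{proposition}

\begin{proof}
By Lemma~\ref{divisors}, $\phi$ restricts to an isomorphism $Y_s^0\to Y_t^0$.
Removing finitely many points from a smooth threefold does not change its
fundamental group, its Picard group, or the sections of its line bundles. In
particular, $Q_s^0$ and $Q_t^0$ are the universal covers of $Y_s^0$ and $Y_t^0$,
with deck group $G$. So $\phi$ lifts to a biholomorphic map
$f\colon Q_s^0\to Q_t^0$ with $fGf^{-1}=G$. This map is algebraic, because its
graph is a connected component of the fibre product
$Q_s^0\times_{Y_t^0}Q_t^0$.

The line bundle $f^*\cO(1)$ generates $\pic(Q_s^0)$ and has nonzero sections, so
it is $\cO(1)$. The sections of $\cO(1)$ on either side are the linear forms.
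Thus $f$ is the restriction of a projective transformation $A$, and
$A(Q_s)=Q_t$. A projective transformation is determined by its restriction to
$Q_t^0$, so $AGA^{-1}=G$.
\end{proof}

\section{The proof of Theorem~\ref{main}}

The first assertion is contained in Theorem~\ref{hodge}. For the second, suppose
that $Y_s\cong Y_t$. Take $A$ as in Proposition~\ref{lift}, and represent it by
a matrix scaled so that
\[
F_t(Az)=F_s(z).
\]
Since $A$ normalizes $G$, it normalizes the commutator subgroup
$\langle g_1\rangle$. It therefore permutes the fixed points of that subgroup,
which are the coordinate points. So $A$ has exactly one nonzero entry in each
row and column. Comparing the coefficients of the monomials $z_i^5$ shows that
these entries are fifth roots of unity.

The point $e=(1,1,1,1,1)$ is fixed by $g_3$. Hence $Ae$ represents a fixed point
of the nontrivial element $Ag_3A^{-1}\in G$. Its coordinates are fifth roots of
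unity, and in particular nonzero, so case (iii) of Lemma~\ref{fixed} applies.
Thus $Ae=\mu z$ with $z$ as in that case, and $\mu^5=1$. By~\eqref{value},
\[
5(1-s)=F_s(e)=F_t(Ae)=F_t(z)=5(1-t).
\]
So $s=t$. For $t\neq0$ the five numbers $\xi^it$ are distinct, which gives the
last assertion. \qed

\begin{remark}
The same argument gives the automorphism group of every fibre; the case $t=0$
is~\cite[Theorem 3.1]{sz}. The permutation underlying $A$ normalizes the
translations of $\Z/5\Z$, so it is affine. The nonzero entries of $A$ are the
coordinates of $\mu z$, so by the proof of Lemma~\ref{fixed} they are
$\xi^{p(i)}$ with $\deg p\leq3$. Hence $A$ lies in the group
$N\subset PGL(5,\C)$ of transformations
\[
(Az)_i=\xi^{p(i)}z_{\alpha i+\beta},\qquad \deg p\leq3,\quad\alpha\neq0.
\]
Conversely, $N$ normalizes $G$, because $p(x+k)-p(x)$ has degree at most two,
and it preserves $F_t$ by~\eqref{sum}. So it acts on $Q_t/G$, with kernel $G$,
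and on the unique crepant resolution $Y_t$. Therefore $\aut(Y_t)\cong N/G$, a
group of order $20$, for all $t\in B$.
\end{remark}

\end{document}
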